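\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TPJ}{\mathsf{TPJ}}

\title{Simpler Proofs for Distributed and Streaming\\ Linear Programming in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Karpov and Zhang showed that a linear program with $d$ variables and $n$ constraints can be solved in $O(dr)$ streaming passes and $n^{1/r}\poly(d,\log n)$ space, with similar bounds in the coordinator and MPC models. They also showed that $r$ passes, or $r$ coordinator rounds, require about $n^{1/2r}$ bits already for $d=2$. We give short, self-contained proofs of both results. Our algorithm has a single rule: a constraint that is violated for the $j$-th time is kept forever with probability about $n^{j/r-1}$. Our hard instances come from one explicit formula, and their analysis uses no information theory. The exponent in the lower bound improves from $1/2r$ to $1/r$.
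\end{abstract}

\section{Introduction}

Many optimization problems in machine learning have few variables but one constraint for every data point. On a large dataset, such a problem must be solved by scanning the constraints a few times, or by exchanging a few messages between the machines that store them. Assadi, Karpov and Zhang~\cite{AKZ19} proved nearly matching upper and lower bounds for this task in fixed dimension. The purpose of this paper is to obtain both bounds by simpler arguments. We first recall the problem and the models, and then state the results and compare the proofs with earlier ones.

\paragraph{Problem Definition.}
A $d$-dimensional linear program asks for a point $x\in\mathbb{R}^d$ that minimizes a given linear function subject to $n$ linear inequalities. Our algorithm applies to all \emph{LP-type problems}~\cite{MSW96} (Section~\ref{sec:lptype}), a class that also contains linear support vector machines and core vector machines.

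\paragraph{Computational Models.} We use the three models of~\cite{AKZ19}.
\begin{itemize}
\item \emph{Streaming.} One machine reads the constraints in a fixed order, possibly several times. The costs are the number of passes and the space.
\item \emph{Coordinator.} The constraints are divided among $k$ sites. In one round, a coordinator sends a message to every site and receives a reply from each. The coordinator gives the answer. The costs are the number of rounds and the total communication.
\item \emph{Massively parallel computation (MPC).} The constraints are divided among $k\le n$ machines, any two of which may communicate in any round. The costs are the number of rounds and the \emph{load}, the largest number of bits that one machine sends or receives in one round.
\end{itemize}

\subsection{Our Contributions and Related Work}

The first statement is the upper bound of~\cite{AKZ19}. As there, input numbers have $O(\log n)$ bits.

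\begin{result}\label{res:upper}
For every integer $r\ge1$ and every $\delta\in(0,1)$, a $d$-dimensional linear program with $n$ constraints can be solved in polynomial time with the following resources.
\begin{itemize}
\item \emph{Streaming:} $O(dr)$ passes and $n^{1/r}\cdot\poly(d,\log n)$ space.
\item \emph{Coordinator:} $O(dr)$ rounds and $(n^{1/r}+k)\cdot\poly(d,\log n)$ communication.
\item \emph{MPC:} $O(d/\delta^2)$ rounds and $n^{\delta}\cdot\poly(d,\log n)$ load.
\end{itemize}
The failure probability is at most $n^{-c}$, for any chosen constant $c$.
\end{result}

The proof in~\cite{AKZ19} adapts Clarkson's reweighting algorithm~\cite{Cla95}. Every iteration draws a fresh weighted $\eps$-net and tests whether the draw was good. The number of iterations is bounded by estimating the total weight from both sides, and each model needs its own procedure for weighted sampling. Brise and G\"artner~\cite{BG11} had shown how to analyze reweighting without the test, using the sampling lemma of~\cite{GW01}. Their version, like the later ones in~\cite{Ass25,CGW25,OV25}, still samples relative to the total weight and tracks its growth.

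Our algorithm has no total weight. It grows one working set, and each constraint decides whether to join from its own number of violations alone. The number of iterations is then fixed in advance by the pigeonhole principle, and the only probabilistic step is a union bound. No sampling procedure is needed in any model.

Several ingredients are borrowed. The growing working set, and the observation that every iteration violates a member of an optimal basis, are from~\cite{Cla95}. For $r=2$ our algorithm is close to Clarkson's $\sqrt n$-size algorithm as simplified in~\cite{GW01,BG11}. A union bound over candidate solutions is used in the same role in~\cite{Ass25}. The growth factor $n^{1/r}$ and the idea of recomputing counters from stored bases are from~\cite{AKZ19}.

\medskip
The second statement strengthens the lower bound of~\cite{AKZ19}.

\begin{result}\label{res:lower}
For every integer $r\ge1$, solving $2$-dimensional linear programs with $n$ constraints with probability at least $2/3$ requires:
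\begin{itemize}
\item \emph{Streaming:} $\Omega(n^{1/r}/r^2)$ space in $r$ passes.
\item \emph{Coordinator:} $\Omega(n^{1/r}/r^2)$ communication in $r$ rounds, for any $k\ge2$.
\end{itemize}
\end{result}

The corresponding bounds in~\cite[Theorems 9 and 10]{AKZ19} are $\Omega(n^{1/2r}/r^3)$ and $\Omega(n^{1/2r}/r^2)$. The exponent $1/r$ was known for deterministic decision-tree algorithms~\cite{CC07} and for a problem with quadratic constraints~\cite{GM08}. Our instances have integer coefficients of $O(r\log n)$ bits; see Remark~\ref{rem:bits}.

The instances of~\cite{AKZ19} are built recursively by shifting and gluing convex curves. This correlates the sub-instances, and an information-theoretic round elimination has to be tailored to the correlation. Earlier, Kane, Livni, Moran and Yehudayoff~\cite{KLMY19} combined a recursive planar construction with round elimination to obtain a similar tradeoff for convex set disjointness. We separate the geometry from the communication argument. The geometry is a closed-form reduction from tree pointer jumping, checked by one computation (Lemma~\ref{lem:geometry}).

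That tree pointer jumping is hard is well known~\cite{MNSW98,SV08,CCM08}. We include a short proof from Hoeffding's lemma, so that no communication lower bound is taken on trust. Like the argument of Viola and Wigderson~\cite{VW09}, it plays the number of possible first messages against an exponentially small probability.

\paragraph{Further Related Work.}
Communication bounds for linear programming in higher dimensions appear in~\cite{BKMS19,VWW19}. Approximate solutions by linear sketching are studied in~\cite{CGW25}.

\section{Preliminaries}

\paragraph{Notations.}
We write $[N]=\{1,\dots,N\}$ and $u_{<k}=(u_1,\dots,u_{k-1})$. The logarithm $\log$ is binary, $n\ge2$, and $\Ot$ hides factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$ for any chosen constant $c$. We need one standard inequality.

\begin{proposition}\label{prop:max}
Suppose that each of $Y_1,\dots,Y_L$ is an average of $N$ independent $[0,1]$-valued random variables with means at most $q$. Then $\E[\max_\ell Y_\ell]\le q+\sqrt{(\ln L)/(2N)}$.
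\end{proposition}
\begin{proof}
Hoeffding's lemma~\cite{Hoe63} gives $\E[e^{\theta(Y_\ell-q)}]\le e^{\theta^2/(8N)}$ for all $\theta>0$. Summing over $\ell$ and applying Jensen's inequality yields $\theta\,(\E[\max_\ell Y_\ell]-q)\le\ln L+\theta^2/(8N)$. Now optimize over $\theta$.
\end{proof}

\subsection{LP-type Problems}\label{sec:lptype}

An LP-type problem is a set $S$ of $n$ constraints and a map $f$ from subsets of $S$ to a totally ordered set, such that for all $X\subseteq Y\subseteq S$ and $h\in S$:
\begin{itemize}
\item \emph{Monotonicity:} $f(X)\le f(Y)$.
\item \emph{Locality:} if $f(X)=f(Y)=f(X\cup\{h\})$, then $f(Y\cup\{h\})=f(Y)$.
\end{itemize}
A \emph{basis} of $X$ is an inclusion-minimal $B\subseteq X$ with $f(B)=f(X)$. The task is to find a basis of $S$. The set of \emph{violators} of $B$ is $V(B)=\{h\in S: f(B\cup\{h\})>f(B)\}$. A constraint takes $\bit(S)$ bits to write down.

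\begin{fact}\label{fact:basis}
Let $B$ be a basis of $W\subseteq S$, and let $B^*$ be a basis of $S$.
\begin{enumerate}
\item[(i)] No member of $W$ violates $B$.
\item[(ii)] If $f(W)<f(S)$, then some member of $B^*$ violates $B$.
\end{enumerate}
\end{fact}
\begin{proof}
For $h\in W$ we have $f(B\cup\{h\})\le f(W)=f(B)$, which is (i). If no member of $B^*$ violates $B$, add these members to $B$ one at a time. By locality the value never changes, so $f(W)=f(B\cup B^*)\ge f(B^*)=f(S)$.
\end{proof}

\paragraph{Combinatorial Dimension and VC Dimension.}
Let $\nu\in[n]$ be an upper bound on the \emph{combinatorial dimension}, the largest size of a basis of a subset of $S$. Let $\V$ be the family of the sets $V(B)$ over all such bases $B$, and let $\lambda\ge1$ be any number with
\[
|\V|\le(n+1)^{\lambda}.
\]
Counting bases shows that $\lambda=\nu$ is always allowed, and this suffices for Result~\ref{res:upper}. By Sauer's lemma~\cite{Sau72}, any upper bound on the VC dimension of $\V$ is also allowed. This covers the VC parameter of~\cite{AKZ19}, read as the dimension of the ranges that their $\eps$-nets must hit, since every $V(B)$ is such a range.

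\section{Algorithms}\label{sec:algo}

We describe one algorithm for all LP-type problems and then run it in each model. We may assume $r\le\lceil\log n\rceil$, because $n^{1/r}\le2$ already for that value of $r$.

\subsection{The Meta Algorithm for LP-Type Problems}

Let $T=\nu r$, and let $K$ be the least power of two with $K\ge n^{1/r}$.

\begin{algo}\label{alg:meta}
Start with $W_0=\emptyset$. For $t=1,\dots,T$:
\begin{enumerate}
\item Compute a basis $B_t$ of $W_{t-1}$.
\item Every violator $h$ of $B_t$ tosses a fresh coin. If it is the $j$-th coin that $h$ has tossed, its \emph{bias} (the probability of heads) is $K^{j-r}$.
\item Form $W_t$ by adding to $W_{t-1}$ the constraints that got heads.
\end{enumerate}
Return a basis of $W_T$.
\end{algo}

The $r$-th coin of a constraint has bias $1$, and by Fact~\ref{fact:basis}(i) a constraint stops tossing once it gets heads. Hence no constraint tosses more than $r$ coins, and the algorithm is well defined. We first prove correctness and then bound the size of the working set.

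\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:meta} always returns a basis of $S$.
\end{lemma}
\begin{proof}
Suppose that $f(W_T)<f(S)$, and fix a basis $B^*$ of $S$. By monotonicity and Fact~\ref{fact:basis}(ii), some member of $B^*$ tosses a coin in each of the $\nu r$ iterations. There are at most $\nu$ members and each tosses at most $r$ coins, so each tosses exactly $r$. Thus $B^*\subseteq W_T$, a contradiction.
\end{proof}

For the size, note that all earlier coins of the current violators came up tails, so their total bias is unlikely to be large. The new coins have only about $K$ times that total.

\begin{lemma}\label{lem:size}
For every $t$, the number $H_t$ of heads in iteration $t$ satisfies $\E[2^{H_t/K}]\le e|\V|$.
\end{lemma}
\begin{proof}
Fix $V\in\V$, and reveal the coins one at a time. Let $\mu(V)$ be the total bias of the coins tossed so far by members of $V$. Put $Z(V)=e^{\mu(V)}$ if all these coins came up tails, and $Z(V)=0$ otherwise. Initially $Z(V)=1$. A coin of bias $p$ tossed by a member of $V$ multiplies $Z(V)$ by a factor whose conditional expectation is $(1-p)e^p\le1$, and other coins leave it unchanged. So $\E[Z(V)]\le1$ at the start of iteration $t$.

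Let $\mu$ be the value of $\mu(V(B_t))$ at that moment. No violator of $B_t$ has got heads yet, by Fact~\ref{fact:basis}(i). Hence $e^{\mu}\le\sum_{V\in\V}Z(V)$, and
\begin{equation}\label{eq:union}
\E[e^{\mu}]\le|\V|.
\end{equation}

Let $p_h$ be the bias of the coin that $h\in V(B_t)$ tosses in iteration $t$. For a first coin, $p_h=K^{1-r}\le K/n$. Otherwise $p_h$ is $K$ times the bias of the previous coin of $h$, which is counted in $\mu$. Therefore $\sum_h p_h\le K(1+\mu)$. Since $2^{1/K}\le1+1/K$,
\[
\E\big[2^{H_t/K}\mid\text{iterations }1,\dots,t-1\big]\le\prod_{h\in V(B_t)}\Big(1+\frac{p_h}{K}\Big)\le e^{1+\mu}.
\]
Take expectations and apply~\eqref{eq:union}.
\end{proof}

There are $T\le n^2$ iterations. By Markov's inequality, with probability at least $1-n^{-c}$ none of them adds more than
\[
m:=K\log\big(e|\V|\,n^{c+2}\big)=O(\lambda\, n^{1/r}\log n)
\]
constraints. The resource bounds below hold on this event, and any other run is counted as a failure. The computation consists of $T+1$ basis computations on at most $Tm=\Ot(\lambda\nu n^{1/r})$ constraints, together with the violation tests.

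\subsection{Implementation in the Streaming Model}

Iteration $t$ takes one pass. We store the working set and the bases $B_1,\dots,B_t$, at most $T(m+\nu)$ constraints in all. When a violator $h$ of $B_t$ arrives, its index $j$ is the number of stored bases that it violates. Each constraint undergoes at most $T^2$ violation tests.

\begin{theorem}\label{thm:stream}
With high probability, an LP-type problem can be solved in $\nu r$ passes with $\Ot(\lambda\nu n^{1/r}+\nu^2)\cdot\bit(S)$ space.
\end{theorem}

\subsection{Implementation in the Coordinator Model}

Iteration $t$ takes one round. The coordinator keeps the working set and sends $B_t$ to all sites. Each site tosses the coins of its own constraints and replies with those that got heads. A round carries at most $k\nu+m$ constraints.

\begin{theorem}\label{thm:coord}
With high probability, an LP-type problem can be solved in the coordinator model in $\nu r$ rounds with $\Ot(\lambda\nu n^{1/r}+k\nu^2)\cdot\bit(S)$ communication.
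\end{theorem}

\subsection{Implementation in the MPC Model}

Take $r=\min\{\lceil1/\delta\rceil,\lceil\log n\rceil\}$, and let one machine act as the coordinator. It broadcasts $B_t$ along a tree of fan-out $\lceil n^\delta\rceil$ and depth at most $\lceil1/\delta\rceil$, as in~\cite{GSZ11,AKZ19}. In one more round, the at most $m$ constraints that got heads are sent to it directly.

\begin{theorem}\label{thm:mpc}
With high probability, an LP-type problem can be solved in $O(\nu/\delta^2)$ MPC rounds with $\Ot((\lambda+\nu)n^{\delta})\cdot\bit(S)$ load.
\end{theorem}

The bounds in these three theorems match or improve those of~\cite[Theorems 1--3]{AKZ19}.

\section{Examples and Applications}

\paragraph{Linear Programming.}
We use the standard formulation~\cite{MSW96}. Fix a bounding box, determined by $d$ and the length of the input numbers, that contains a feasible point and an optimal point whenever these exist. (Unboundedness is detected by a second run with a larger box.) Let $f(X)$ be the lexicographic minimum of the pair (objective value, $x$) over the points $x$ of the box that satisfy $X$, or $+\infty$ if there are none. This is an LP-type problem of combinatorial dimension at most $d+1$, with $\bit(S)=O(d\log n)$.

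One evaluates $f$ by solving $d+1$ linear programs, and finds a basis by deleting constraints as long as $f$ does not change. So Algorithm~\ref{alg:meta} runs in polynomial time. Theorems~\ref{thm:stream}--\ref{thm:mpc} with $\lambda=\nu\le d+1$ now give Result~\ref{res:upper} in the following form.

\begin{theorem}\label{thm:lp}
With high probability and in polynomial time, a $d$-dimensional linear program can be solved in $(d+1)r$ passes with $\Ot(d^3n^{1/r})$ space, in $(d+1)r$ coordinator rounds with $\Ot(d^3(n^{1/r}+k))$ communication, or in $O(d/\delta^2)$ MPC rounds with $\Ot(d^2n^\delta)$ load.
\end{theorem}

\paragraph{Support Vector Machines and Core Vector Machines.}
Hard-margin linear support vector machines and minimum enclosing balls (the problem behind core vector machines) are also LP-type problems of combinatorial dimension at most $d+1$~\cite{MSW96}, so the same bounds hold for them. In all three applications, the faster solvers used in~\cite{AKZ19} can be substituted for the basis computation and the violation test. We call them on inputs of the same size, up to logarithmic factors.

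\section{Lower Bounds}

We reduce tree pointer jumping to $2$-dimensional linear programming, prove that tree pointer jumping needs a long message, and deduce Result~\ref{res:lower}.

\subsection{Background}

In an \emph{$r$-message protocol}, Alice and Bob alternately send $r$ messages. The last one goes from Alice to Bob, who then gives the answer. The players may use public and private coins. Under a fixed input distribution, the coins can be fixed without lowering the probability of success.

\subsection{The Tree Pointer Jumping Problem}\label{sec:tpj}

Fix $N\ge2$ and $r\ge0$, and put $D=r+1$. The problem $\TPJ_r$ is played on the tree whose leaves are the strings $u\in[N]^r\times[2]$. For $k\in[D]$, the nodes on \emph{level} $k$ are the prefixes $u_{<k}$. Each such node holds a \emph{pointer} $\pi(u_{<k})$, which is one of the possible values of $u_k$. Alice owns the pointers on levels $D,D-2,\dots$, and Bob owns the rest. Following the pointers from the root leads to the leaf $v$ with $v_k=\pi(v_{<k})$ for all $k$. Bob must output $v_D$.

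\paragraph{Connection to $2$-Dimensional Linear Programming.}
Let $M=2N+1$ and $\Lambda=M^{2D}$. We read a leaf $u$ as a number $z(u)$ in base $M$, with truncations $z_k(u)$:
\[
z_k(u)=\sum_{j\le k}u_jM^{D-j},\qquad z(u)=z_D(u)>0 .
\]
All digits are at most $(M-1)/2$, so
\begin{equation}\label{eq:trunc}
0\le z(u)-z_k(u)<\tfrac12M^{D-k}\qquad(0\le k\le D).
\end{equation}
Let $\eps_k=+1$ on Bob's levels and $\eps_k=-1$ on Alice's. To every leaf $u$ we assign a point and two half-planes:
\[
(x_u,y_u)=\sum_{k=1}^{D}\Lambda^{D-k}\big(2\eps_kz_k(u),\ z_k(u)^2\big),
\qquad
h^{\pm}(u):\quad y-y_u\ \ge\ \pm z(u)\,(x-x_u).
\]
The $k$-th summand is a scaled point of the parabola $y=x^2/4$, taken where the slope is $\eps_kz_k(u)$. So Bob's digits move the point along an arc of positive slope, and Alice's along an arc of negative slope.

\begin{lemma}\label{lem:geometry}
If two leaves $u$ and $w$ first differ in position $k$, then $(x_w,y_w)$ satisfies $h^{\eps_k}(u)$.
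\end{lemma}
\begin{proof}
Let $\sigma=\eps_kz(u)$. Completing the square, we can write the slack of the inequality as
\[
y_w-y_u-\sigma(x_w-x_u)=\sum_{j=1}^D\Lambda^{D-j}\Delta_j,
\qquad
\Delta_j=\big(\eps_jz_j(w)-\sigma\big)^2-\big(\eps_jz_j(u)-\sigma\big)^2 .
\]
The $\Delta_j$ are integers, and $\Delta_j=0$ for $j<k$. Since $|z_k(w)-z_k(u)|\ge M^{D-k}$, \eqref{eq:trunc} shows that $z(u)$ is strictly closer to $z_k(u)$ than to $z_k(w)$. Hence $\Delta_k\ge1$. For $j>k$ we have $|\eps_jz_j(u)-\sigma|\le2z(u)<M^D$, so $\Delta_j\ge-(\Lambda-1)$. The slack is therefore at least $\Lambda^{D-k}-(\Lambda-1)\sum_{j>k}\Lambda^{D-j}=1$.
\end{proof}

Say that a leaf $u$ \emph{agrees} with a player if $u_k=\pi(u_{<k})$ on every level $k$ that the player owns. Without communicating, the players form this linear program:
\begin{equation}\label{eq:lp}
\text{minimize } y\quad\text{subject to}\quad
\begin{cases}
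h^+(u)&\text{for every $u$ that agrees with Alice,}\\
h^-(u)&\text{for every $u$ that agrees with Bob.}
\end{cases}
\end{equation}
A leaf that agrees with one player is determined by its digits on the other player's levels. So there are $N^{\lceil r/2\rceil}+2N^{\lfloor r/2\rfloor}\le3N^{\lceil r/2\rceil}$ constraints.

\begin{lemma}\label{lem:reduction}
The unique optimum of~\eqref{eq:lp} is $(x_v,y_v)$, and its value $y_v$ determines $v$.
\end{lemma}
\begin{proof}
A leaf $u\ne v$ that agrees with Alice first differs from $v$ on one of Bob's levels, so $(x_v,y_v)$ satisfies $h^+(u)$ by Lemma~\ref{lem:geometry}. In the same way it satisfies $h^-(u)$ if $u\ne v$ agrees with Bob. The leaf $v$ agrees with both players, and its two constraints say that $y-y_v\ge z(v)\,|x-x_v|$. Thus $(x_v,y_v)$ is feasible and is the only optimum. Finally, $y_v\bmod\Lambda=z(v)^2$.
\end{proof}

\subsection{Communication Complexity of Tree Pointer Jumping}

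Choose all pointers independently and uniformly. Let $q_r$ be the best success probability of an $r$-message protocol for $\TPJ_r$ in which every message has at most $s$ bits.

\begin{lemma}\label{lem:tpj}
$q_r\le\frac12+r\sqrt{(s+1)/(2N)}$.
\end{lemma}
\begin{proof}
In $\TPJ_0$, Bob must guess Alice's only pointer, so $q_0=1/2$. Let $r\ge1$, and fix an optimal deterministic protocol. By the choice of owners, the root belongs to the player who receives the first message. The sender's input is $X=(X_1,\dots,X_N)$, where $X_i$ lists the sender's pointers below the $i$-th child of the root. The $X_i$ are independent, and each is distributed as that player's input in $\TPJ_{r-1}$.

Let $p_i(X)$ be the probability of success given $X$ and given that the root points to $i$. For a possible first message $\Pi$, define
\[
g_{\Pi,i}(\xi)=\max\{p_i(X): X_i=\xi\text{ and the first message on }X\text{ is }\Pi\},
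\]
with $\max\emptyset=0$. We claim that $\E[g_{\Pi,i}(X_i)]\le q_{r-1}$ for all fixed $\Pi$ and $i$.

To see this, consider the following protocol for $\TPJ_{r-1}$. The players place their instance below child $i$. The sender extends its input $\xi$ to an $X$ that attains the maximum (and acts arbitrarily if there is none). The receiver sets the root pointer to $i$ and draws its remaining pointers at random. They then run the last $r-1$ messages of the given protocol as if $\Pi$ had been sent. The two instances have the same answer, so given $\xi$ they succeed with probability at least $g_{\Pi,i}(\xi)$. This proves the claim.

When $\Pi$ is the message actually sent on $X$, we have $p_i(X)\le g_{\Pi,i}(X_i)$ for all $i$. There are fewer than $2^{s+1}$ possible messages, so Proposition~\ref{prop:max} gives
\[
q_r=\E\Big[\frac1N\sum_{i=1}^Np_i(X)\Big]
\le\E\Big[\max_\Pi\frac1N\sum_{i=1}^Ng_{\Pi,i}(X_i)\Big]
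\le q_{r-1}+\sqrt{\frac{s+1}{2N}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cc}
For $r\ge1$, every $r$-message protocol that solves $2$-dimensional linear programs with $n$ constraints with probability at least $2/3$ sends, in the worst case, a message of $\Omega(n^{1/\lceil r/2\rceil}/r^2)$ bits. This holds for integer coefficients of $O(r\log n)$ bits, even if only the optimal value is required.
\end{theorem}
\begin{proof}
Take $N=\lfloor(n/3)^{1/\lceil r/2\rceil}\rfloor$. We may assume $N\ge36r^2$, as otherwise the claim only says that some communication is needed. Repeat a constraint of~\eqref{eq:lp} until there are exactly $n$. By Lemma~\ref{lem:reduction}, the protocol solves $\TPJ_r$ with probability at least $2/3$. Lemma~\ref{lem:tpj} then gives $s+1\ge N/(18r^2)$, so $s\ge N/(36r^2)$. The coefficients have magnitude $M^{O(D^2)}$, and hence $O(r^2\log N)=O(r\log n)$ bits.
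\end{proof}

\subsection{Lower Bounds for Linear Programming in Big Data Models}

\begin{proof}[Proof of Result~\ref{res:lower}]
Given an $r$-pass streaming algorithm, put Alice's constraints before Bob's and let the players hand the memory state back and forth. This is a $(2r-1)$-message protocol whose messages are memory states.

Given an $r$-round coordinator algorithm, let Alice simulate the first site, and let Bob simulate the coordinator and the other sites. The coordinator's opening message does not depend on the input, so Alice can generate it from public coins. What remains is again a $(2r-1)$-message protocol.

In both cases Theorem~\ref{thm:cc} applies, with $\lceil(2r-1)/2\rceil=r$.
\end{proof}

The introduction of~\cite{AKZ19} quotes the bounds as $\Omega(n^{1/2r})$, with no factor depending on $r$. That form follows as well. It is trivial for $r>\log n$. For $r\le\log n$, reporting the optimum under the single constraint $y\ge a$, for an $r^2$-bit integer $a$, takes $\Omega(r^2)$ bits, and $n^{1/r}/r^2+r^2\ge2n^{1/2r}$.

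\subsection{The Two-Curve Intersection Problem}

The proofs of Results~\ref{res:upper} and~\ref{res:lower} are complete. They bypass the intermediate problem of~\cite{AKZ19}, but its lower bound also follows from Lemma~\ref{lem:tpj}. In that problem, Alice has an increasing convex sequence $a\in\mathbb{Q}^n$ and Bob has a decreasing convex sequence $b\in\mathbb{Q}^n$.\footnote{We follow the figures of~\cite{AKZ19} and its reduction to linear programming, where both curves are convex. The inequality printed there for $b$ has the opposite direction.} They must find the index $i$ with $a_i\le b_i$ and $a_{i+1}>b_{i+1}$.

\begin{theorem}[{\cite[Theorem 7]{AKZ19}}]\label{thm:tci}
Solving two-curve intersection with $r$ messages and success probability $2/3$ requires $\Omega(n^{1/r}/r^2)$ bits.
\end{theorem}
\begin{proof}
Take the largest $N$ with $2N^r<n$; as before, we may assume $N\ge36r^2$. We encode $\TPJ_r$ by monotone sequences, much as in the reduction to median finding in~\cite{CCM08}. Let $\pi_A$ equal $\pi$ on Alice's nodes and $0$ on Bob's, and let $\pi_B=\pi-\pi_A$. Put
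\[
\alpha(u)=\sum_{k=1}^D(3N)^{D-k}\big(u_k-2\pi_A(u_{<k})\big),\qquad
\beta(u)=\sum_{k=1}^D(3N)^{D-k}\big(2\pi_B(u_{<k})-u_k\big).
\]
The coefficient of each power of $3N$ varies by less than $3N$, so the first position where two leaves differ decides how their values compare. In lexicographic order, therefore, $\alpha$ is strictly increasing and $\beta$ is strictly decreasing. Also $\alpha(v)=\beta(v)$, term by term. The sequences $a=2^\alpha$ and $b=2^\beta$ change by a factor of at least $2$ at every step, so they are convex. Extend them to length $n$ by doubling and halving. The answer is the position of $v$, and Lemma~\ref{lem:tpj} applies.
\end{proof}

\begin{remark}[Bit complexity]\label{rem:bits}
The lower bound theorems of~\cite{AKZ19} do not restrict the length of the input numbers, but a remark there states that $O(\log n)$ bits suffice. Theorem~\ref{thm:cc} achieves this for each fixed $r$, though not uniformly in $r$, and our proof of Theorem~\ref{thm:tci} uses much longer numbers. We sketch why that remark should not be expected to hold as stated. Nothing above relies on this sketch.

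Suppose that Alice's curve has positive slopes, Bob's has negative slopes, and all numbers have $\ell$ bits. Suppose also that the crossing lies in a known interval $I$, on which the natural logarithm of Alice's slope varies by at most $\theta$. Initially $\theta=O(\ell)$. Alice cuts $I$ into $L$ pieces on which it varies by at most $\theta/L$, and sends the endpoints and extreme lines of each piece. As Bob's curve decreases, he can locate the crossing within one piece to precision $(\theta/L)|I|$, and he sends back this subinterval. After $j$ exchanges, $|I|$ has been multiplied by $O(\ell)^jL^{-j(j+1)/2}$. Thus $r$ messages solve such a linear program with $2^{O(\ell/r^2)}\poly(\ell,r)$ bits, and two-curve intersection with $n^{O(1/r^2)}\poly(\ell,r)$ bits. For a large constant $r$, a lower bound of $n^{\Omega(1/r)}$ then needs $\ell=\Omega(r\log n)$ in the first case and $\ell=n^{\Omega(1/r)}$ in the second.
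\end{remark}

\end{document}
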